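# Orbit classification in the Hill problem: final motions and the volume of bounded motion

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the orbits of the classical Hill problem analytically, in the planar (2D) and the spatial (3D) system. For every value of the Jacobi constant $J$, each orbit collides with the secondary, ends up in an explicit ball, or escapes with a nonzero limiting drift velocity. We then measure the set of bounded orbits at high energy. A numerical classification suggested that this set disappears for $J<0$. We prove that its phase volume tends to infinity as $J\to-\infty$. In the 2D system the volume is asymptotic to $8\sqrt{2\pi}\,|J|^{1/4}(\ln|J|)^{1/2}$, and in the 3D system it has the exact order $|J|^{5/4}$. We also find the limiting distribution of the closest approach of planar bounded orbits. In particular, a fraction $1-\sqrt{2/3}$ of them enter the Hill sphere.

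## 1. Introduction

A basic question about an open Hamiltonian system is how much of its phase space stays bound above the energy of escape. The Hill problem is the simplest model of this situation for satellites and star clusters.

Its low-energy dynamics has been studied in detail, both numerically [1] and rigorously. Liu and Salomão [2] constructed global surfaces of section below the critical energy and finite energy foliations slightly above it. Invariant tori around the retrograde orbit at all subcritical energies are obtained in [3]. The fates of orbits for stronger, non-Newtonian potentials are studied in [4].

Zotos [5] classified large grids of initial conditions as regular, trapped chaotic, escaping or colliding. An orbit was counted as escaping once it passed slightly beyond one of the equilibrium points. The bounded fraction decreased with $J$, and no bounded motion was found for $J<0$.

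It is known, however, that passing the equilibrium points need not lead to escape [6]. Hénon [7, 8] found numerically that stable retrograde orbits extend to very large distances. The slow libration of these quasi-satellite orbits was described by averaging in [9–13], and the epicyclic variables and averaged potential used below come from that theory. Pousse and Alessi [14] justified co-orbital averaging for finite times away from close encounters. Invariant tori of horseshoe type were constructed in [15]. Asymptotic series for orbits that go to infinity are due to Hénon and Petit [16].

As far as we know, these works give neither a proved classification of all orbits nor the volume of the bounded ones. We provide both. In the plane this requires following invariant tori almost up to the collision singularity of the averaged potential, and proving that nearly everything beyond them is unbounded.

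Section 2 presents the model and Section 3 the analytical tools. The classification and the two volume laws are proved in Section 4. Section 5 deals with close approaches, and Section 6 contains the conclusions. One algebraic computation is placed in the Appendix.

## 2. Properties of the mathematical model

The equations of motion are
$$\ddot x-2\dot y=3x-\frac{\varepsilon x}{r^3},\qquad \ddot y+2\dot x=-\frac{\varepsilon y}{r^3},\qquad \ddot z=-z-\frac{\varepsilon z}{r^3},$$
where $r^2=x^2+y^2+z^2$ and, in the usual units, $\varepsilon=1$. With $v$ the speed, the Jacobi integral is
$$J=3x^2-z^2+2\varepsilon/r-v^2 .$$
The equilibrium points $L_1,L_2$ lie at $x=\mp x_L$, where $x_L=3^{-1/3}$. The 2D system is $z=\dot z=0$.

The flow preserves the Liouville measure $\mu$ of the Hamiltonian $H=-J/2$ on each level:

- in 2D, $d\mu=dx\,dy\,d\psi$, where $\psi$ is the direction of the velocity;
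- in 3D, $d\mu=dx\,dy\,dz\,d\dot y\,d\psi$, where $\psi$ is the polar angle of $(\dot x,\dot z)$.

Let $\mathcal B$ be the set of states on a level whose orbits exist and are bounded for all $t\in\mathbb R$. We write $V_2(J)$ and $V_3(J)$ for $\mu(\mathcal B)$ in the two systems, in the usual units.

Put
$$p=\dot y+2x,\qquad Y=y-2\dot x,\qquad u=x-2p,\qquad w=\dot x .$$
Then
$$\dot p=-\frac{\varepsilon y}{r^3},\quad \dot Y=-3p+\frac{2\varepsilon x}{r^3},\quad \dot u=w+\frac{2\varepsilon y}{r^3},\quad \dot w=-u-\frac{\varepsilon x}{r^3}, \tag{1}$$
$$u^2+w^2+z^2+\dot z^2=3p^2-J+2\varepsilon/r. \tag{2}$$
The symmetries $(x,y,z,t)\mapsto(x,-y,z,-t)$ and $(x,y,z)\mapsto-(x,y,z)$ preserve $\mu$ and $\mathcal B$. They send $(Y,p)$ to $(-Y,p)$ and $(-Y,-p)$, respectively.

Next set $u=a\cos\theta$, $w=-a\sin\theta$, and let $\xi,\eta$ be defined by $z=\xi\cos\theta+\eta\sin\theta$, $\dot z=-\xi\sin\theta+\eta\cos\theta$. With $I=(a^2+\xi^2+\eta^2)/2$,
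$$x=2p+a\cos\theta,\qquad y=Y-2a\sin\theta,\qquad H=I-\tfrac32p^2-\varepsilon/r .$$
The symplectic form is $dI\wedge d\theta+dp\wedge dY+d\eta\wedge d\xi$.

For $J<-1$ we divide all lengths by $|J|^{1/2}$. In these *scaled units* the Jacobi constant is $-1$ and
$$\varepsilon=|J|^{-3/2},\qquad V_2=|J|\,\mu(\mathcal B),\qquad V_3=|J|^2\mu(\mathcal B). \tag{3}$$
Away from the secondary the level $H=1/2$ can be written as $I=1/2+h(Y,p,\xi,\eta,\theta)$, where
$$h=\tfrac32p^2+\varepsilon/r . \tag{4}$$
With $\theta$ as time, the motion has Hamiltonian $-h$. In these coordinates
$$d\mu=\dot\theta^{-1}\,dY\,dp\,d\xi\,d\eta\,d\theta .$$
In the plane $\xi,\eta$ are omitted, $a\ge1$, and $\dot\theta=1+O(\varepsilon/r^2)$.

The planar averaged potential is
$$U(Y)=\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{r_0},\qquad r_0^2=\cos^2\theta+(Y-2\sin\theta)^2 .$$
It is even. For bounded $Y\ge0$ put $d=|Y-2|$ and $\phi=\theta-\pi/2\in[-\pi,\pi]$. Then $r_0$ is comparable to $d+|\phi|$. Near its only zero, $r_0^2=(d^2+\phi^2)(1+O(d+\phi^2))$. Integration gives
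$$U=\frac1\pi\ln\frac1d+O(1),\qquad U'=\frac{1+o(1)}{\pi(2-Y)}\ \ (d\to0),\qquad \int_0^{2\pi}\frac{d\theta}{r_0^{\,j+1}}=O(d^{-j})\ \ (j=1,2). \tag{5}$$
In particular, $U'=O(1/d)$ and $U''=O(1/d^2)$.

Throughout, $c$ and $C$ are positive constants independent of $\varepsilon$, and in scaled units $\varepsilon$ is small. We use the abbreviations
$$\Lambda=\ln(1/\varepsilon),\qquad p_*=\sqrt{\varepsilon\Lambda/(3\pi)} .$$

## 3. Analytical methods

### 3.1 Averaging

We need Neishtadt's averaging theorem [17] in a norm that tolerates short close encounters. Let $Z\subset\mathbb R^{2n}$ be a box and $Z_s$ its complex $s$-neighbourhood. Assume a constant symplectic form whose Poisson matrix has entries bounded by a fixed constant. Fix $s_0\in(0,1]$. For real analytic $g$ that is $2\pi$-periodic in $\theta$, put
$$\|g\|_s=\frac1{2\pi}\int_0^{2\pi}\sup_{\zeta\in Z_s,\ |\tau|<s_0}|g(\zeta,\theta+i\tau)|\,d\theta ,$$
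and let $\bar g$ denote the mean of $g$ over $\theta$.

**Lemma 1.** *Suppose $\|g\|_1\le\delta$, with $\delta$ small. A periodic symplectic change of variables on $Z_{1/2}$, which is $O(\delta)$-close to the identity, transforms the Hamiltonian $g$ into $k(\zeta)+f(\zeta,\theta)$ with*
$$|k-\bar g|\le C\delta^2,\qquad \|f\|_{1/2}\le Ce^{-c/\delta}.$$
*The constants do not depend on $Z$ or $s_0$.*

*Proof.* Given a Hamiltonian $k+f$, let $\chi=\int_0^\theta(f-\bar f)\,d\theta$. This function is periodic and $|\chi|\le C\|f\|_s$. To see the bound, integrate along horizontal lines and cross the strip where the supremum is at most its mean.

Suppose $\|f\|_s\le c\rho^2$, and apply the time-one flow of $\chi$ with $\theta$ frozen, in the direction that cancels $f-\bar f$. By Cauchy's estimates the new Hamiltonian is $k+\bar f+f_+$, where
$$\|f_+\|_{s-\rho}\le C\Big(\sup_{Z_s}|\nabla k|+\frac{\|f\|_s}\rho\Big)\frac{\|f\|_s}{\rho}.$$
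A first step with $k=0$ and $\rho=1/4$ leaves a remainder $O(\delta^2)$. Now repeat with $\rho=C_0\delta$ and $C_0$ large. Inductively, $|\nabla k|\le C\delta$ and each step halves the remainder. There is room for $\lfloor1/(4C_0\delta)\rfloor$ steps. The corrections to $k$ and the displacements are summable geometric series. ∎

On the half strip, the mean value property gives $|f|\le C\|f\|_{1/2}/s_0$.

### 3.2 Invariant tori

Call a function *tame* if, for some $C$, it is holomorphic and bounded by $\varepsilon^{-C}$ on a complex $\varepsilon^C$-neighbourhood of its real domain. Call it *negligible* if on such a neighbourhood it is $O(\varepsilon^j)$ for every $j$. Tameness is preserved by differentiation, composition and integration over bounded intervals. It is also preserved by solving implicit equations whose Jacobian is at least a fixed power of $\varepsilon$.

We use the quantitative KAM theorem of [18, Theorem 1]. It applies to $h_0(I)+f(I,\varphi)$, holomorphic on a neighbourhood of a bounded action domain times a torus, with $\det h_0''\neq0$. Suppose $\sup|f|$ is below a constant times a product of fixed powers of the analyticity widths, $\inf|\det h_0''|$ and $\sup\|h_0''\|$. Then there are invariant tori that are graphs close to the unperturbed tori. They leave out a set of measure at most $(\sup|f|)^{1/2}$ times another such product, which also involves the diameter of the domain.

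**Lemma 2.** *Let $k(I)$ be tame near $I^0\in\mathbb R^n$, with $|\det k''(I^0)|\ge\varepsilon^C$, and let $f(I,\varphi,\theta)$ be negligible. Let $\mathcal C$ be the cube of side $\varepsilon^{C'}$ centred at $I^0$, with $C'$ large. Then invariant tori of the time-periodic Hamiltonian $k+f$ fill at least half of $\mathcal C\times\mathbb T^{n+1}$. They are graphs over $(\varphi,\theta)$ and lie in the doubled cube.*

*Proof.* Let $I_0$ be conjugate to $\theta$ and put $\mathcal H=I_0+k+f$. Near $\mathcal H=1$, the Hamiltonian $\mathcal H^2/2$ has the same orbits as $\mathcal H$. Its integrable part has Hessian determinant $(I_0+k)^n\det k''$, and its perturbation is negligible. Apply the quoted theorem on a small cube, forget $I_0$, and use Fubini's theorem. ∎

### 3.3 Slow-fast systems

In the 3D system we also use the following result ([17]; see [19, Sect. 6.4]). Consider a uniformly analytic Hamiltonian $F_0(\Pi,Y,\xi,\eta)+O(\nu)$ with the form $d\Pi\wedge dY+\nu^{-1}d\eta\wedge d\xi$. Suppose that, for frozen $(\xi,\eta)$, the function $F_0$ has action-angle variables $(A,\varphi)$ with nonzero frequency on a compact region.

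Then there is a symplectic change, $O(\nu)$-close to these variables, after which the Hamiltonian is $\mathcal F(A,\xi,\eta;\nu)+O(e^{-c/\nu})$. Here $\mathcal F$ differs by $O(\nu)$ from $F_0$ expressed through $(A,\xi,\eta)$. The estimates hold on a fixed complex neighbourhood.

## 4. Orbit classification

### 4.1 Final motions at every energy

In this subsection $\varepsilon=1$. Put
$$\lambda=\max(1,|J|^{1/2}),\qquad q=\sqrt{p^2+\lambda^2},\qquad S=\dot Y,\qquad R=6000 .$$

**Theorem 1.** *For every $J\in\mathbb R$, each orbit of the 2D or 3D system has exactly one of the following futures:*

1. *collision: $r\to0$ in finite time;*
2. *bounded motion: the orbit exists for all $t\ge0$, and $r\le R\lambda$ for all large $t$;*
3. *escape: $x$ and $z$ stay bounded, and $y/t$ tends to a finite nonzero limit.*

*An orbit escapes if and only if at some moment*
$$|y|\ge100q\quad\text{and}\quad yS\ge0. \tag{6}$$
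*The two basins of escape, $y\to+\infty$ and $y\to-\infty$, are open. Orbits in $\mathcal B$ satisfy $r\le R\lambda$ at all times. Collision orbits have measure zero, and the set of orbits of type 2 differs from $\mathcal B$ by a null set.*

*Proof.* Away from the origin we have $v\le C(1+r)$. Hence a solution can end in finite time only if $r\to0$.

For $r\ge1$, Eq. (2) and the Jacobi integral give
$$u^2+w^2+z^2+\dot z^2\le3q^2,\qquad |x|\le4q,\qquad v\le8q,\qquad |y-Y|\le4q .$$
Differentiating (1), we find $r^3\dot S=3y+2w-6x\dot r/r$. Suppose $y\ge40q$. Then the last two terms total at most $0.22y$ in modulus. Also $r\le1.006y$ and $0.9y\le Y\le1.1y$. Therefore
$$2/Y^2\le\dot S\le4/Y^2\qquad\text{when } y\ge40q. \tag{7}$$

*Condition (6) implies escape.* By symmetry take $y_0\ge100q_0$ and $S_0\ge0$, so that $Y_0\ge96q_0$. As long as $y\ge40q$, both $S$ and $Y$ increase, and (7) gives
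$$S^2\le S_0^2+8/Y_0 .$$
Thus $S-S_0<0.3$, and (1) gives $|p-p_0|\le0.11$. It follows that $q\le1.11q_0$ and $y\ge Y-4q\ge91q_0$. So the inequality $y\ge40q$ never fails.

Consequently $S$ increases to a finite positive limit, which is also the limit of $y/t$, and $x,z$ stay bounded. Eventually both inequalities in (6) are strict. This proves that the set of orbits meeting (6) with a given sign of $y$ is open.

*Large $|p|$ implies (6).* For $r\ge1$ we have $|p|\le4r+2\lambda$. So $r\ge10$ whenever $r\ge1$ and $|p|\ge45\lambda$. Suppose that initially $r\ge1$, $|p_0|\ge50\lambda$ and $|y_0|\le100q_0$.

By (1) and continuity, during the next $100$ time units we have $|p-p_0|\le1$, $q\le1.04|p_0|$ and $|S|\ge2.9|p_0|$. At the end of this interval $y$ has the sign of $S$, and
$$|y|\ge(290-104-9)|p_0|>100q .$$
So (6) holds.

*The remaining orbits.* Take an orbit that exists for all $t\ge0$ and never satisfies (6). At each moment one of the following holds:

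- $r\le1$;
- $|p|<50\lambda$ and $|y|<100q$;
- $|y|\ge100q$ and $yS<0$.

In the first two cases $r\le R\lambda$. Suppose the third case occurs at a time $t_1>0$. By time reversal the orbit escapes in the past, and $|y|\ge40q$ for all $t\le t_1$. On $[0,t_1]$, the quantity $|Y|$ decreases, and by (7) the quantity $|S|$ decreases at a rate of at least $2/Y(0)^2$. Hence $t_1\le|S(0)|Y(0)^2/2$.

So the orbit is of type 2. For an orbit in $\mathcal B$ the third case cannot occur at all.

*Measure.* The flux of $\mu$ through $r=\rho$ is $O(\sqrt\rho)$ as $\rho\to0$. Hence the states that collide within any given time form a null set.

Let $F$ be the set of states whose whole future lies in $r\le R\lambda$. It has finite measure, and the time-one map sends it into itself preserving measure. The intersection of its images is $\mathcal B$, so $\mu(F\setminus\mathcal B)=0$. Every orbit of type 2 eventually enters $F$, which proves the last assertion. ∎

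On an escaping orbit the mean value of $x$ tends to $-\tfrac23\lim y/t$. Thus $y\to+\infty$ is escape on the side of $L_1$, and $y\to-\infty$ is escape on the side of $L_2$.

From now on we work in scaled units, where $\mathcal B\subset\{r\le R\}$.

### 4.2 Results for the 2D system

**Theorem 2.** *As $J\to-\infty$,*
$$V_2(J)=8\sqrt{2\pi}\;|J|^{1/4}(\ln|J|)^{1/2}\left[1+O\!\left(\frac{\ln\ln|J|}{\ln|J|}\right)\right].$$

By (3), this is equivalent to
$$\mu(\mathcal B)=16\pi p_*\,[1+O(\ln\Lambda/\Lambda)]. \tag{8}$$
We prove the two inequalities separately.

#### The lower bound

**Proposition 1.** *Let $\sqrt\varepsilon\,\Lambda^2\le D\le\Lambda^{-2}$ and $\ell=\ln(1/D)$. There is an invariant solid torus in $\mathcal B$ on which $r\ge cD$ and whose measure is*
$$16\pi\sqrt{2\varepsilon\ell/(3\pi)}\;[1+O(1/\ell)].$$
*The constants do not depend on $D$.*

*Proof. Step 1: averaging.* Put $p_1=\sqrt{\varepsilon\Lambda}$, so that $p_1/D\le\Lambda^{-3/2}$. Consider the box $|Y|\le2-D$, $|p|\le p_1$. On it, $r_0\ge c(D+|\cos\theta|)$.

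Extend $Y$ and $\theta$ into the complex domain by $c_1D$, with $c_1$ small, and extend $p$ by $p_1$. For $|h|\le p_1$ and $a=\sqrt{1+2h}$, the point $(x,y)$ stays within $r_0/10$ of the real point $(\cos\theta,Y-2\sin\theta)$. So $r$ is holomorphic and $|r|\ge r_0/2$.

Equation (4) is then a contraction on the disc $|h|\le p_1$, with constant $O(\varepsilon/D^2)=O(\Lambda^{-4})$. Its solution satisfies
$$\|h\|_1\le C\varepsilon\Lambda,\qquad \bar h=\tfrac32p^2+\varepsilon U(Y)+O(\varepsilon p_1/D).$$
Here we used $r-r_0=O(p_1)$ and (5).

Divide $Y$ by $c_1D$, divide $p$ by $p_1$, and divide the Hamiltonian by $c_1Dp_1$. Lemma 1 applies with $\delta=Cp_1/D\le C\Lambda^{-3/2}$. Undoing the scaling, we obtain the Hamiltonian $-\varepsilon\mathcal K$ plus a negligible term, where
$$\mathcal K=\frac{3p^2}{2\varepsilon}+U(Y)+\mathcal R(Y,p),\qquad |\mathcal R|\le C\Lambda^{-1/2}.$$
The change of variables preserves area and moves $Y$ by $o(D)$. Cauchy's estimates give
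$$\mathcal R_Y=O(\Lambda^{-1/2}/D),\qquad \mathcal R_p=O(\Lambda^{-1}\varepsilon^{-1/2}),\qquad \mathcal K_{pp}=\frac3\varepsilon\,[1+O(\Lambda^{-3/2})]. \tag{9}$$

*Step 2: level curves.* Put $E_0=U(2-D)-2=\ell/\pi+O(1)$, and consider levels $|E-E_0|\le1$. On the boundary of the box, $\mathcal K>E_0+1$.

Choose $C_1$ so that $U<E_0-4$ whenever $2-|Y|>C_1D$. Call the two intervals $D\le2-|Y|\le C_1D$ the *edge zones*. By (5) and (9), on these zones $\mathcal K_Y$ has the sign of $Y$ and $|\mathcal K_Y|\ge c/D$.

Let $\Phi(Y)=\min_p\mathcal K=U(Y)+O(\Lambda^{-1/2})$. The set $\{\Phi<E\}$ is an interval with its ends in the edge zones. Since $\mathcal K$ is convex in $p$, the level $\mathcal K=E$ is a single regular closed curve. By (9), the area $\mathcal A(E)$ that it encloses satisfies
$$\mathcal A=2\sqrt{\frac{2\varepsilon}3}\,[1+O(\Lambda^{-3/2})]\int\sqrt{E-\Phi}\,dY=8\sqrt{\frac{2\varepsilon\ell}{3\pi}}\,[1+O(1/\ell)]. \tag{10}$$
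The second equality uses $\int|\Phi|\,dY=O(1)$. Similarly,
$$\mathcal A'=\oint\frac{|dY|}{|\mathcal K_p|}=\sqrt{\frac{2\varepsilon}3}\,[1+O(\Lambda^{-3/2})]\,G(E),\qquad G(E)=\int\frac{dY}{\sqrt{E-\Phi}} . \tag{11}$$

The action-angle variables of this annulus are tame. Indeed, $|\mathcal K_p|\ge1$ where $|p|\ge\sqrt\varepsilon/2$. Where $|p|\le\sqrt\varepsilon$, the point lies in an edge zone, so $|\mathcal K_Y|\ge1$. The lines $p=\pm\sqrt\varepsilon$ therefore cut each level curve into four tame graphs. The time along the curve is a sum of integrals of $dY/\mathcal K_p$ and $dp/\mathcal K_Y$ over these graphs. Finally, $\varepsilon\le\mathcal A'\le1$, so both the transformation and its inverse are tame.

*Step 3: twist.* The edge zones contribute $O(D)$ to $G$. Outside them $E-\Phi\ge2$, and $\Phi>E/2$ only where $2-|Y|\le C\sqrt D$. Hence $G=O(\ell^{-1/2})$.

Outside the edge zones the integrand of $G$ decreases with $E$. The interval $|Y|\le1$ alone gives
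$$G(E_0-\tfrac12)-G(E_0+\tfrac12)\ge c\ell^{-3/2}-CD .$$
This dominates the error $O(\ell^{-1/2}\Lambda^{-3/2})$ coming from (11), because $\ell\le\Lambda$. By the mean value theorem, $|\mathcal A''(E_1)|\ge\varepsilon$ for some $E_1$ with $|E_1-E_0|\le1/2$. At this level the second derivative of $\varepsilon\mathcal K$ with respect to the action $\mathcal A/2\pi$ has modulus at least $\varepsilon^2$.

Lemma 2 now gives an invariant torus inside the annulus. For each $\theta$ its section is a closed curve surrounding the disc $\mathcal K\le E_0-1$. The solid torus that it bounds is invariant, and $r\ge cD$ on it. Its measure follows from (10) and $\dot\theta=1+O(\Lambda^{-4})$. ∎

Taking $D=\sqrt\varepsilon\,\Lambda^2$ gives $\ell=\Lambda/2-2\ln\Lambda$. This proves the lower bound in (8).

#### The upper bound

By symmetry it suffices to treat the quarter of $\mathcal B$ where $Y\ge0$ and $p<0$. Let $N$ be a large constant and recall that $d=|Y-2|$. Call a state in this quarter *admissible* if
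$$d\ge N|p|,\qquad d\,|p|\ge N^2\varepsilon,\qquad r|p|\ge\varepsilon .$$
On such states $p$ and $Y$ are bounded independently of $N$. This follows from $r\le R$, $v^2\le C+2|p|$ and $|p|\le v+2R$.

**Lemma 3.** *During the $2\pi$ time units following an admissible state, $r$ is comparable to $r_0(Y,\theta+t)$. The changes of $Y$ and $p$ over this time are*
$$\Delta Y=-6\pi p+O(\varepsilon/d),\qquad \Delta p=2\pi\varepsilon U'(Y)+O(\varepsilon|p|/d^2). \tag{12}$$
*For $N$ large, no admissible state has $Y>2$.*

*Proof.* By (2), $a-1=O(|p|)$. As long as $r\ge r_0/2$, Eq. (5) gives
$$\int\varepsilon r^{-2}dt\le C\varepsilon/d\le C|p| .$$
By (1), the position then stays within $C|p|\le Cd/N$ of $(\cos(\theta+t),\,Y-2\sin(\theta+t))$. For large $N$ this is less than $r_0/4$, so the estimate persists over the whole interval. Integrating (1) and using (5) gives (12).

Since $\varepsilon/d\le|p|/N^2$, for large $N$ we get
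$$5\pi|p|\le\Delta Y\le7\pi|p|\le d/2,\qquad |\Delta p|\le|p|/N. \tag{13}$$
The condition $r|p|\ge\varepsilon$ also holds at the end of the step, because there $r\ge cd$.

Now suppose $Y>2$. Then $y\ge d-C|p|>0$ throughout the step, so $\Delta p<0$. By (13) the new state is again admissible. Repeating, $Y$ grows by at least a fixed amount at every step, which is impossible since $Y$ is bounded on admissible states. ∎

We fix such an $N$ and put $p_e=\sqrt{\varepsilon\ln\Lambda}$.

**Lemma 4.** *Start from an admissible state with $Y<2$ and $p=-P$, where $P\ge p_e$. Let $Y_n,p_n,d_n$ be the values at time $2\pi n$. There is a first index $n_1$ at which $d_n<N|p_n|$ or $|p_n|<p_e$. For all $n\le n_1$ we have $d_n\ge\sqrt\varepsilon$, $|p_n|\le2P$, and*
$$p_n^2\ge P^2-\frac{2\varepsilon}{3\pi}\ln\frac1{d_n}-C_2\,\varepsilon\ln\frac{P^2}\varepsilon . \tag{14}$$

*Proof.* The states before $n_1$ are admissible. By (13), $Y_n$ increases by at least $5\pi p_e$ per step and stays below $2$. Hence $n_1$ is finite, and $d_n\ge Np_e/2\ge\sqrt\varepsilon$ for $n\le n_1$.

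Consider $e=\tfrac32p^2+\varepsilon U(Y)$. When (12) is substituted into $\Delta e$, the terms $\pm6\pi\varepsilon pU'$ cancel. What remains is
$$\Delta e=O\big(\varepsilon(p^2+\varepsilon)/d^2\big)=O(\varepsilon p^2/d^2).$$
Assume inductively that $|p_j|\le2P$ for $j<n$. Using $|p_j|\le d_j-d_{j+1}$ and $|p_j|\le d_j$, we get
$$|e_n-e_0|\le C\varepsilon\int_{\sqrt\varepsilon}^{2}\min\Big(1,\frac{2P}s\Big)\frac{ds}s\le C\varepsilon\ln\frac{P^2}\varepsilon=o(P^2).$$
By (5), $-C\le U(Y_n)-U(Y_0)\le\pi^{-1}\ln(1/d_n)+C$. The left inequality gives $|p_n|\le2P$, and the right one gives (14). ∎

Put $p_+^2=p_*^2+(C_2+2)\,\varepsilon\ln\Lambda$.

**Proposition 2.** *Outside a set of measure $O(p_*\ln\Lambda/\Lambda)$, all states of $\mathcal B$ satisfy*
$$|Y|\le2+\varepsilon^{1/4},\qquad |p|\le p_+,\qquad r\ge\varepsilon^{1/3}. \tag{15}$$

*Proof.* Discard the states with $r<\varepsilon^{1/3}$ or $|p|<\varepsilon^{2/3}$. They have measure $O(\varepsilon^{2/3})$. On the rest of our quarter, $P=-p$ is bounded.

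If $P\le p_+$ and $Y>2+\varepsilon^{1/4}$, the state would be admissible, which Lemma 3 excludes. It remains to measure the states with $P>p_+$.

*Step 1: the orbit reaches the singularity of $U$.* We claim that at some time $t_1\le C/P$,
$$p=-P_e,\qquad p_e\le P_e\le2P,\qquad d<NP_e,\qquad r\ge cp_e . \tag{16}$$
If $d<NP$ initially, take $t_1=0$. Otherwise the state is admissible, so $Y<2$ and Lemma 4 applies.

Since $d_n\ge\sqrt\varepsilon$, the second term on the right of (14) has modulus at most $p_*^2$. The function $X-C_2\ln X$ is increasing for large $X$, so the choice of $p_+$ gives $p_n^2\ge2p_e^2$. The sequence therefore stops because $d_n<N|p_n|$. Lemma 3, applied to the last step, gives $r\ge cp_e$.

We now bound the time. If $P\ge2p_*$, then (14) gives $|p_n|\ge P/2$ throughout. If $P<2p_*$, the same bound holds while $d_n\ge\varepsilon^{1/4}$, and the remaining steps number at most $1+\varepsilon^{1/4}/p_e\le C/P$. In both cases $n_1\le C/P$, which proves the claim.

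*Step 2: the orbit has a very close encounter.* The identity
$$\frac{d^2}{dt^2}\frac{r^2}2=v^2+3x^2+2(x\dot y-y\dot x)-\frac\varepsilon r\ \ge\ \frac12-2r^2$$
shows that $r^2$ is uniformly convex in $t$ while $r\le1/3$. Suppose $r\ge\rho$ on a time interval of length at most $N$, where $\rho\le1$. On each visit to $r\le1/3$ we then have $r^2\ge\rho^2+(t-t')^2/4$, where $t'$ is the time of the minimum. Only a bounded number of these visits reach $r\le1/6$. Therefore
$$\int\varepsilon r^{-2}dt\le C\varepsilon/\rho . \tag{17}$$

Let $Q$ be the integer power of $2$ with $Q\le P_e<2Q$. Put $\rho=M\varepsilon/Q$, where $M$ is a large constant. Then $\rho=o(p_e)$, so $r>\rho$ at time $t_1$. As long as $r\ge\rho$ and $0\le t-t_1\le N$, Eqs. (1) and (17) give
$$|p+P_e|\le P_e/2,\qquad |Y-Y(t_1)-3P_e(t-t_1)|\le P_e/2 .$$
If this lasted until $t_1+N$, we would have $Y-2\ge2NP_e-P_e/2\ge N|p|$. The other two admissibility conditions would hold as well, contradicting Lemma 3. So the orbit meets the surface
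$$\Sigma_Q=\{r=M\varepsilon/Q,\ |p|\le3Q\}$$
within a time $C/P+N\le C/\max(Q,p_*)$.

*Step 3: flux.* On $\Sigma_Q$ we have $1\le v\le C$ and $|\dot y|\le5Q$. At each point of the circle, the allowed directions of the velocity thus have measure $O(Q)$. The flux of $\mu$ through $\Sigma_Q$ is $O(\rho Q)=O(\varepsilon)$.

The set of states that meet a surface within a time $T$ has measure at most $T$ times the flux. Summing over the powers of $2$ with $Q\ge p_e/2$, the states with $P>p_+$ have measure at most
$$C\sum_Q\frac{\varepsilon}{\max(Q,p_*)}\le\frac{C\varepsilon\ln\Lambda}{p_*}=O\Big(p_*\frac{\ln\Lambda}\Lambda\Big).\qquad∎$$

On the set (15), the variables $(Y,p,\theta)$ determine the state. Indeed, by (2), two corresponding values $a,a'\ge1$ would satisfy $|a^2-a'^2|\le C\varepsilon^{1/3}|a-a'|$, so $a=a'$. Moreover $\dot\theta=1+O(\varepsilon^{1/3})$ there. The measure of (15) is therefore at most
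$$2\pi\,(4+2\varepsilon^{1/4})\,2p_+\,[1+O(\varepsilon^{1/3})]=16\pi p_*\,[1+O(\ln\Lambda/\Lambda)].$$
This proves (8) and Theorem 2. ∎

### 4.3 Results for the 3D system

**Theorem 3.** *There are constants $c,C>0$ such that, for all sufficiently negative $J$,*
$$c\,|J|^{5/4}\le V_3(J)\le C\,|J|^{5/4}.$$

By (3), we must show that $\mu(\mathcal B)$ is comparable to $\nu=\sqrt\varepsilon$.

*Proof of the upper bound.* The expression for $d\mu$ in Section 2 gives, for every $P>0$,
$$\mu(\mathcal B\cap\{|p|\le P\})\le CP,\qquad \int_{\mathcal B\cap\{|p|\le P\}}r^{-2}d\mu\le CP. \tag{18}$$
The second inequality holds because $r^{-2}$ is locally integrable in space.

Discard the states with $r<\varepsilon$, which have measure $O(\varepsilon^3)$. On the rest of $\mathcal B$, the variables $p,Y,u,w$ are bounded. Let $\mathcal B_P$ be the part where $P<|p|\le2P$.

Take a state in $\mathcal B_P$ and suppose that $\int_0^T\varepsilon r^{-2}dt\le P/2$. By (1), $|p|\ge P/2$ on $[0,T]$ and $w$ stays bounded. Also $|Y(T)-Y(0)|\ge3PT/2-P$. For $T=C_3/P$, with $C_3$ large, this contradicts $|y|\le R$.

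So the integral reaches $P/2$ before time $T$, and until that moment $|p|\le3P$. Hence
$$\int_0^T\varepsilon r^{-2}\,\mathbf 1_{\{|p|\le3P\}}\,dt\ge P/2\qquad\text{on }\mathcal B_P .$$
Integrate this over $\mathcal B_P$. The invariance of $\mu$ and (18) give $P\mu(\mathcal B_P)\le CT\varepsilon P$, that is, $\mu(\mathcal B_P)\le C\varepsilon/P$. Summing over $P=2^j\nu$ with $j\ge0$, and using (18) for $|p|\le\nu$, we obtain $\mu(\mathcal B)\le C\nu$.

*Proof of the lower bound.* Put $p=\nu\Pi$ and work in a small fixed neighbourhood of $\Pi=Y=\xi=\eta=0$. There $r$ is bounded away from zero. After division by $\nu$, the Hamiltonian is $-h/\nu=O(\nu)$ and the symplectic form is $d\Pi\wedge dY+\nu^{-1}d\eta\wedge d\xi$.

Lemma 1, with $\delta=O(\nu)$, transforms the Hamiltonian into
$$-\nu\big[\tfrac32\Pi^2+U(Y,\xi,\eta)+O(\nu)\big]+\text{negligible}.$$
The bracket does not depend on $\theta$. The function $U(Y,\xi,\eta)$ is the mean of $1/r$ over $\theta$ at $p=0$, $I=1/2$.

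The Appendix shows that $U$ has a nondegenerate minimum at the origin. For frozen $(\xi,\eta)$, let $A$ be the action of $\tfrac32\Pi^2+U$ in the $(\Pi,Y)$ plane. The energy, as a function of $(A,\xi,\eta)$, has a nondegenerate minimum at $\xi=\eta=0$ for each small $A$. Let $2\pi B$ be the area enclosed by its level curves in the $(\xi,\eta)$ plane. The energy then becomes a function $\mathcal E(A,B)$, analytic near $(0,0)$.

The Appendix also shows that $\det\mathcal E''(0,0)\ne0$. Fix a small closed square in $\{A,B>0\}$ on which $\det\mathcal E''\neq0$.

Apply the result of Section 3.3 to remove the angle conjugate to $A$. Then pass to action-angle variables in the $(\xi,\eta)$ plane, with $A$ as a parameter. This second change becomes symplectic after a shift of size $O(1/\nu)$ in the first angle, so it is tame. The Hamiltonian is now
$$-\nu\,[\mathcal E(A,B)+O(\nu)]+\text{negligible},$$
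where the bracket depends only on the canonical actions $A$ and $B/\nu$. The Hessian determinant of the integrable part with respect to these actions has modulus at least $c\nu^4$.

Apply Lemma 2 on disjoint small cubes filling most of the action domain. A fixed proportion of the region over our square then lies on invariant tori, and hence in $\mathcal B$. Since $d\mu=\nu\,\dot\theta^{-1}d\Pi\,dY\,d\xi\,d\eta\,d\theta$, this set has measure at least $c\nu$. ∎

## 5. Close approaches of bounded orbits

The planar bounded orbits have size of order $|J|^{1/2}$, but many of them come very near the secondary. The next theorem is stated in the usual units.

**Theorem 4.** *Fix $b>0$ and $-1/4\le\sigma<1/2$. In the 2D system, the proportion of $V_2(J)$ occupied by orbits with $r(t)\ge b|J|^\sigma$ for all $t$ tends to*
$$\sqrt{(2-4\sigma)/3}\qquad\text{as }J\to-\infty .$$

*Proof.* In scaled units the condition reads $r\ge b\varepsilon^\kappa$, where $\kappa=(1-2\sigma)/3\in(0,1/2]$. We must show that the proportion tends to $\sqrt{2\kappa}$.

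For $\kappa=1/2$, this follows from (8) and Proposition 1 with $D=\sqrt\varepsilon\,\Lambda^2$. For $\kappa<1/2$, Proposition 1 with $D=C\varepsilon^\kappa$ gives the lower bound.

For the upper bound fix a small $\gamma>0$. Consider a state of $\mathcal B$ with
$$0\le Y\le2-\gamma,\qquad r\ge\varepsilon^{1/3},\qquad p<0,\qquad (2\kappa+\gamma)p_*^2\le p^2\le p_+^2 .$$
It is admissible, so Lemma 4 applies. At the stopping index there are two possibilities. Either $d_{n_1}<2Np_+$, or $|p_{n_1}|<p_e$. In the second case (14) gives
$$\ln(1/d_{n_1})\ge(\kappa+\gamma/2-o(1))\Lambda .$$
In both cases $d_{n_1-1}\le2d_{n_1}=o(\varepsilon^\kappa)$. By Lemma 3, $r$ drops to $o(\varepsilon^\kappa)$ during the last step, so this orbit violates the condition.

By symmetry and Proposition 2, the orbits satisfying the condition have measure at most
$$16\pi p_*\big[\sqrt{2\kappa+\gamma}+O(\gamma)+o(1)\big].$$
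Letting $\gamma\to0$ completes the proof. ∎

Take $\sigma=0$ and $b=x_L$. In the limit, a fraction $1-\sqrt{2/3}\approx0.18$ of the planar bounded orbits enter the Hill sphere $r<x_L$. By Poincaré recurrence, almost all of these do so infinitely often.

## 6. Discussion and conclusions

The results can be listed as follows.

1. At every energy, in 2D and 3D, the only final motions are collision, motion in an explicit ball, and escape at a nonzero linear rate. There are no oscillatory orbits and no orbits that escape with zero limiting drift. Condition (6) is a necessary and sufficient test for escape.
2. In the 2D system the volume of bounded motion is asymptotic to $8\sqrt{2\pi}\,|J|^{1/4}(\ln|J|)^{1/2}$. All but a vanishing fraction of it lies inside a single invariant torus.
3. In the 3D system the volume of bounded motion has the exact order $|J|^{5/4}$.
4. The closest approach of planar bounded orbits follows the law of Theorem 4, and a definite fraction of them repeatedly visit the scattering region of [5].

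These results do not conflict with the computations in [5]. The initial conditions there had $\dot x=\dot z=0$, and the integration stopped when $|x|$ exceeded $x_L+0.1$. The planar orbits of Proposition 1 cross both of these lines on every revolution, so that rule would count them as escaping although they are bounded for all time. The absence of bounded motion for $J<0$ is thus a property of that sampling and stopping rule.

We have not determined the leading constant in the 3D law, nor an explicit value of $J$ from which the asymptotic estimates apply. The long-lived chaotic orbits that [5] observed near the critical energy fall under Theorem 1, but our arguments do not estimate their escape times.

## Appendix: Nondegeneracy of the spatial averaged Hamiltonian

Let $\langle\cdot\rangle$ denote the mean over $\theta$. Put $\Delta^2=1+3\sin^2\theta$ and $m_n=\langle\Delta^{-n}\rangle$. Averaging the derivative of $\sin\theta\cos\theta\,\Delta^{-n}$ gives
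$$4n\,m_{n+2}=5(n-1)m_n-(n-2)m_{n-2}.$$
Hence $m_{-1}=4m_3$ and
$$m_5=\frac{10m_3-m_1}{12},\qquad m_7=\frac{41m_3-5m_1}{60},\qquad m_9=\frac{196m_3-25m_1}{336}.$$
Set $\tau=m_3/m_1$. The Cauchy–Schwarz inequality gives $m_1^2\le m_{-1}m_3$, $m_1m_{-1}\ge1$ and $m_{-1}^2\le\langle\Delta^2\rangle=5/2$. Therefore $1/2\le\tau\le5/8$.

At $p=0$, $I=1/2$ we have $a^2=1-\xi^2-\eta^2$ and
$$r^2=\Delta^2-\Gamma-4aY\sin\theta+Y^2,\qquad \Gamma=(\xi^2+\eta^2)\Delta^2-z^2 .$$
The function $U$ is even in $Y$ and in $(\xi,\eta)$. Up to terms of degree six,
$$U=m_1+\alpha_0Y^2+\alpha_1\xi^2+\alpha_2\eta^2+\beta Y^4+Y^2(\gamma_1\xi^2+\gamma_2\eta^2)+\tfrac38\langle\Gamma^2\Delta^{-5}\rangle .$$
The coefficients come from the following means, in which $P_j$ are the Legendre polynomials:
$$\alpha_0=\langle P_2(2\sin\theta/\Delta)\Delta^{-3}\rangle,\qquad \beta=\langle P_4(2\sin\theta/\Delta)\Delta^{-5}\rangle,\qquad \alpha_1\xi^2+\alpha_2\eta^2=\tfrac12\langle\Gamma\Delta^{-3}\rangle,$$
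$$\gamma_1\xi^2+\gamma_2\eta^2=\Big\langle\Gamma\big(\tfrac{17}4\Delta^{-5}-5\Delta^{-7}\big)\Big\rangle-2(m_3-m_5)(\xi^2+\eta^2).$$
The coefficients of $\xi^2$ and $\eta^2$ in $\Gamma$ are $\tfrac43(\Delta^2-1)$ and $\tfrac13(2\Delta^2+1)$. The mixed term averages to zero. We obtain
$$\alpha_0=\frac{m_1-m_3}6,\qquad \alpha_1=\frac{2(m_1-m_3)}3,\qquad \alpha_2=\frac{2m_1+m_3}6,$$
$$\beta=\frac{227m_5-760m_7+560m_9}{72}=\frac{11m_1-14m_3}{288},$$
$$\gamma_1=\frac{11m_3-31m_5+20m_7}{3}=\frac{11m_1-14m_3}{36},\qquad \gamma_2=\frac{10m_3+m_5-20m_7}{12}=\frac{19m_1-34m_3}{144}.$$
All the $\alpha_j$ are positive, so the minimum of $U$ at the origin is nondegenerate.

There are no cubic terms. The quadratic part of $\mathcal E(A,B)$ is therefore the mean of the quartic terms over the two harmonic motions. Let $s_1$ be the squared amplitude of $Y$ in the harmonic motion, and let $s_2=\alpha_1\xi^2+\alpha_2\eta^2$. These are fixed positive multiples of $A$ and $B$. The quadratic part is $c_{11}s_1^2+c_{12}s_1s_2+c_{22}s_2^2$, where
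$$c_{11}=\frac{3\beta}8,\qquad c_{12}=\frac14\Big(\frac{\gamma_1}{\alpha_1}+\frac{\gamma_2}{\alpha_2}\Big)=\frac1{96}\Big(\frac{11-14\tau}{1-\tau}+\frac{19-34\tau}{2+\tau}\Big).$$
The Cauchy–Schwarz inequality gives $(2s_2)^2\le m_1\langle\Gamma^2\Delta^{-5}\rangle$, so $c_{22}\ge3/(2m_1)$. For $1/2\le\tau\le5/8$ we conclude that
$$4c_{11}c_{22}\ge\frac{11-14\tau}{128}\ge\frac9{512},\qquad 0<c_{12}<\frac1{10}.$$
Thus $4c_{11}c_{22}>c_{12}^2$, and $\mathcal E''(0,0)$ is positive definite.
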